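\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[hmargin=1.1in,vmargin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Bracketing with an Unknown Ordering in the Comparative Interrupted Time-Series Design: Finite-Sample, Near-Optimal Inference for One Treated Unit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\it Keywords}: causal inference; bracketing; difference-in-differences; history-by-group interaction; regression to the mean; placebo test; stochastic ordering

\begin{abstract}
Inference about a policy adopted by one unit usually assumes parallel trends or a factor model, a treated unit that is exchangeable with the controls, or an after period that resembles the past. We show that none of these is needed if history preserves the order of the units, however it changes the distances between them. The order is unknown, each unit is observed once per period, and the noise is independent across units and periods with unknown distribution. We construct a rank-based bracket that has finite-sample coverage for the particular unit that was treated and needs only one before period. We also determine how much evidence any valid test can provide. As the number of controls grows, our p-value attains this limit up to a logarithmic factor, at every distribution of the controls. With one before period and totally positive outcomes, it does so at every sample size. When trends are in fact parallel and errors are normal, not assuming so widens the bracket by a factor that tends to $\sqrt{3/2}$ for many widely dispersed controls and high confidence levels, and no valid method pays less. A simpler version for small studies is applied to the repeal of Missouri's permit-to-purchase handgun law.
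\end{abstract}

\section*{Comparative Interrupted Time Series with One Treated Unit and Potential Biases}

Many policies are evaluated by following one treated unit, such as a state, and several untreated units from before the policy to after it. The difference-in-differences analysis of this design assumes that all units would have changed equally without the policy. That assumption fails when history interacts with group \cite{cook}. A recession may raise violence most in places that were already violent. If nothing similar happened earlier, no check of earlier trends will reveal the problem.

Hasegawa, Webster and Small \cite{hws} addressed this concern with Campbell's idea of bracketing \cite{campbell}. They use one control group that is lower and one that is higher on an unmeasured confounder. The two difference-in-differences estimands enclose the effect if history widens, or narrows, the gaps over the whole range of the confounder. Three difficulties remain. The condition on gaps depends on the scale of the outcome. The groups must be correctly ordered on a confounder that is seen only through noisy outcomes. And with one treated unit the noise does not average out, so the confidence interval depends on a model for it.

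Other methods leave at least one of these difficulties in place. Later bounds restrict the trends of the groups \cite{ye} or the departure from parallel trends \cite{rr}. Tests for a single treated unit \cite{ct,fp,hagemann} and corrections for a data-driven choice of controls \cite{hn} keep parallel trends. Placebo tests \cite{adh} treat the treated unit as exchangeable with the controls. Guarantees based on the time series need stable errors around a fitted model \cite{cwz} or a random adoption date \cite{chen}. Changes-in-changes \cite{cic} allows any increasing change of scale, but it transforms the noise together with the confounder and needs many treated units. Nonparametric factor methods \cite{ai,dhz} allow nonlinear interactions, but they use smoothness and a before period whose length tends to infinity.

One pattern has long been regarded as hard to explain by a change of scale: a crossover, in which the treated unit overtakes controls that were above it \cite{cook,bamber}. Noise also produces crossovers, through regression to the mean. With one observation per unit and period, and no model for the noise, it is not obvious that the two explanations can be separated.

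In this paper, we show that they can, and we determine how well. If noise had produced the overtaken controls, it would also have produced controls that look the same in every period but one and were not overtaken. Counting these gives a bracket with finite-sample coverage. The count cannot be substantially improved upon: whenever enough such controls are present, there is a model with no treatment effect that reproduces the data. To our knowledge, this is the first method with finite-sample coverage for a fixed treated unit when its confounder, the order of the units, the noise distribution and the order-preserving effect of history are all unknown. We present the assumptions and results (\emph{Methods}) and then return to the Missouri study (\emph{Application}). Proofs are in the Appendix.

\section*{Methods: Bracketing with an Unknown Ordering}

\subsection*{Notation and Model}

Unit $0$ is treated and units $1,\dots,n$ are controls. There are $T\ge1$ before periods and an after period $d=T+1$. A period may be an average of several years. Let $Y_{it}$ be the outcome of unit $i$ in period $t$ in the absence of treatment. We observe every $Y_{it}$ except $Y_{0d}$, in place of which we observe $Y_{0d}+\beta$. The effect $\beta$ is unrestricted and may be random, so a bracket for $Y_{0d}$ is equivalent to a bracket for $\beta$.

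We condition on the unmeasured confounders, on history and on which unit was treated. Write $X\preceq X'$ if $\Pr(X\le v)\ge\Pr(X'\le v)$ for all $v$. We make two assumptions:
\begin{gather}
\mbox{\it Independence: }\ \mbox{the $Y_{it}$ are mutually independent.}\label{ind}\\
\mbox{\it Order preservation: }\ \mbox{for each control $j$, either $Y_{jt}\preceq Y_{0t}$ for some $t\le T$,}\nonumber\\
\mbox{or $Y_{jd}\succeq Y_{0d}$.}\label{ord}
\end{gather}
We do not know which alternative holds for which control. Assumption (\ref{ord}) gives the upper end of the bracket for $Y_{0d}$. The lower end follows by negating all outcomes and assuming the mirror image of (\ref{ord}), so we discuss only the upper end.

For example, take the model of \cite{hws},
\[
Y_{it}=h(U_i,t)+\epsilon_{it},
\]
with independent errors whose distribution may depend on the period but not on the unit. Then (\ref{ord}) and its mirror image hold in either of two cases:
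\begin{itemize}
\item[(i)] $h$ is increasing in $U$ and each $U_j$ is coordinatewise above or below $U_0$. The comparability is automatic for a scalar confounder.
\item[(ii)] $U$ has any dimension and $h(U,d)=\psi\{h(U,1),\dots,h(U,T)\}$ for some increasing function $\psi$.
\end{itemize}
Neither case restricts the differences $h(U,d)-h(U,t)$ to be monotone. The treated unit may have been chosen with full knowledge of the confounders and of future history. Additivity is inessential: any outcome that increases in $h(U_i,t)$ for a fixed error will do.

Put $Z_{it}=Y_{it}$ for $t\le T$, $Z_{id}=-Y_{id}$ and $Z_i=(Z_{i1},\dots,Z_{id})$. Assumption (\ref{ord}) says that each control $j$ has a period $t$, its \emph{label}, with $Z_{jt}\preceq Z_{0t}$. A hypothesized value $y$ of $Y_{0d}$ corresponds to the point $z=(Y_{01},\dots,Y_{0T},-y)$.

A \emph{valid level-$\alpha$ test} is a function $\delta(z;Z_1,\dots,Z_n)\in[0,1]$ with $E\,\delta(Z_0;Z_1,\dots,Z_n)\le\alpha$ under every distribution satisfying (\ref{ind}) and (\ref{ord}). An upper bound $\bar y$ with coverage $1-\alpha$ gives the valid test $1\{\bar y<y\}$, so limits on tests are also limits on brackets. To study power, we fix $z$ and draw the controls independently from a law $q$, as happens when their confounders are sampled from a population.

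\subsection*{Bracketing Result}

Let $v_{-t}$ be the vector $v$ without coordinate $t$, and read vector inequalities coordinatewise. Define
\[
O=\{v:v>z\},\qquad W_t=\{v:v_t\le z_t,\ v_{-t}>z_{-t}\}.
\]
A control in $O$ is \emph{overtaken}: it is above the treated unit in every before period and below $y$ in the after period. A control in $W_t$ is a \emph{witness for period $t$}: only its outcome in period $t$ keeps it from being overtaken. For a law $q$ and a Borel set $B\subset\mathbb R^T$, let $w_t(B)=q\{v\in W_t:v_{-t}\in B\}$.

Suppose that $\Pr(Z_{0t}\le z_t)=A_t$. A control with label $t$ then falls at or below $z_t$ with probability at least $A_t$, whatever its other outcomes. On average, each such witness can therefore account for at most $(1-A_t)/A_t$ overtaken controls. This leads to the inequalities
\begin{equation}\label{hall}
q\{v\in O: v_{-t}\in B_t\mbox{ for all }t\}\ \le\ \sum_{t=1}^d\frac{1-A_t}{A_t}\{w_t(B_t)+\varepsilon\}\quad\mbox{for all Borel }B_1,\dots,B_d,
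\end{equation}
where $\varepsilon\ge0$ allows for witnesses too rare to be seen in a sample. Let
\[
\Pi_\varepsilon(q,z)=\sup\Big\{\prod_t A_t:\ A\in(0,1]^d\mbox{ satisfies (\ref{hall})}\Big\},\qquad \sup\emptyset=0 .
\]

For $T=1$, write $(X,Y)$ for a control's two outcomes and $x$ for the treated unit's before outcome, and put $a_t=(1-A_t)/A_t$. Then (\ref{hall}) says that, for all $J\subset(x,\infty)$ and $I\subset(-\infty,y)$,
\begin{equation}\label{rect}
q(X\in J,Y\in I)\le a_1\{q(X\le x,Y\in I)+\varepsilon\}+a_2\{q(X\in J,Y\ge y)+\varepsilon\}.
\end{equation}
The two terms attribute the crossover to noise before and to noise after. They play the roles of the reverse and forward regressions in Frisch's bounds for linear models \cite{frisch}.

\begin{theorem}\label{t1}
Fix $z\in\mathbb R^d$.
\begin{itemize}
\item[(a)] If (\ref{ind}) and (\ref{ord}) hold and $q$ is the average of the laws of $Z_1,\dots,Z_n$, then $\Pr(Z_0\le z)\le\Pi_0(q,z)$.
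\item[(b)] Let $\delta$ be any valid level-$\alpha$ test, and let the controls be drawn independently from any law $q$. For every $n$ and $\varepsilon\ge0$,
\[
\Pi_\varepsilon(q,z)\;E\,\delta(z;Z_1,\dots,Z_n)\le e^{dn\varepsilon}\alpha .
\]
\end{itemize}
\end{theorem}

Part (a) says that the controls bound the treated unit's counterfactual distribution, although their labels are unknown. Part (b) says that (\ref{hall}) misses essentially nothing. No valid test can reliably reject at a level below $\Pi_0$, even if it is designed with knowledge of $q$ and $z$.

\subsection*{Inference}

We now replace $q$ by the sample. A \emph{box} is a product of intervals. Let $m_t(B)$ be the number of witnesses $j$ for period $t$ with $Z_{j,-t}\in B$, and put
\[
\Lambda=\log\{d\,n^{2T}(n+1)\},\qquad c(m)=m+\sqrt{2\Lambda m}+2\Lambda .
\]
Call $A\in[0,1]^d$ \emph{plausible} if each overtaken control $j$ can be given weights $\lambda_{jt}\ge0$, with $\sum_t\lambda_{jt}=1$, such that
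\begin{equation}\label{plaus}
A_t\Big\{m_t(B)+\sum_{j:\,Z_j\in O,\ Z_{j,-t}\in B}\lambda_{jt}\Big\}\le c\{m_t(B)\}\quad\mbox{for every $t$ and every box }B\subset\mathbb R^T .
\end{equation}
For each $A$ this is a linear feasibility problem. When $T=1$, the weights divide the overtaken controls into a lower and an upper control group, and all divisions are considered. Let $\hat\Pi$ be the largest value of $\prod_tA_t$ over plausible $A$. Define
\begin{equation}\label{pval}
p(y)=G_d(\hat\Pi)+\frac1{n+1},\qquad G_d(s)=s\sum_{k=0}^{d-1}\frac{\log^k(1/s)}{k!},\qquad \bar y=\sup\{y:p(y)>\alpha\}.
\end{equation}
Here $G_d$ is the distribution function of a product of $d$ independent uniform variables. The procedure has no tuning parameter and uses only ranks within periods. Its ingredients include Fisher's combination of p-values \cite{fisher}, maximization over a confidence set \cite{bb}, the use of unobserved uniform variables as pivots \cite{ml}, and simultaneous sign tests over intervals \cite{dj}.

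A density $f$ with respect to a product measure is \emph{totally positive} if $f(x,y)f(x',y')\ge f(x,y')f(x',y)$ whenever $x<x'$ and $y<y'$. By the composition formula \cite{karlin}, this holds in the additive model above for any distribution of a scalar $U$, any increasing $h$ and any log-concave error densities.

\begin{theorem}\label{t2}
\leavevmode
\begin{itemize}
\item[(a)] Under (\ref{ind}) and (\ref{ord}), $\Pr\{p(Y_{0d})\le\alpha\}\le\alpha$ for every $n$ and $\alpha$. The function $p(y)$ is nonincreasing, and $\Pr(Y_{0d}\le\bar y)\ge1-\alpha$.
\item[(b)] For every $q$ and $z$, if the controls are drawn independently from $q$, then $\hat\Pi\to\Pi_0(q,z)$ in probability as $n\to\infty$.
\item[(c)] Let $T=1$, and draw the controls independently from a law under which the before and after outcomes have a totally positive density. Fix $n$ and $z$. If some valid level-$\alpha_0$ test rejects at $z$ with probability at least $1/2$, then
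\[
p(y)\le C\alpha_0\log^3(n+1)
\]
with probability at least $1-1/(n+1)$, where $C$ is an absolute constant.
\end{itemize}
\end{theorem}

By (b), our p-value converges to $G_d(\Pi_0)$, which for fixed $d$ exceeds the limit $\Pi_0$ of Theorem \ref{t1} by a logarithmic factor. This comparison holds at each distribution of the controls, not only in a worst case. Part (c) gives a comparison of the same kind at every sample size.

\subsection*{Width of the Bracket}

We next compare $\bar y$ with what could be reported by an analyst who knew the model. The first result holds in finite samples, allows a vector confounder and allows a nonlinear effect of history.

\begin{theorem}\label{t3}
Suppose $Y_{it}=U_{it}+\epsilon_{it}$ with $|\epsilon_{it}|\le\sigma$ for $t\le T$, and $Y_{id}=\psi(U_i)+\epsilon_{id}$ with $|\epsilon_{id}|\le\sigma'$, where $U_i\in\mathbb R^T$. Suppose that, for all $s\ge0$, raising one coordinate by $s$ raises $\psi$ by at least $ls$, where $l>0$, and raising all coordinates by $s$ raises $\psi$ by at most $Ls$. Let $x$ be the treated unit's vector of before outcomes, let $r\ge0$, and let
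\[
b>\sigma+\frac{2\sigma'+L(r+2\sigma)1\{T>1\}}{l},\qquad G_d(\kappa)=\alpha-\frac1{n+1}>0 .
\]
If at least $2d\Lambda/\kappa$ controls have $U_j\in x+[b,b+r]^T$, then
\[
\bar y\le\psi(x)+L(b+r+2\sigma)+\sigma' .
\]
\end{theorem}

The bracket thus has the size of the noise, plus a term for the spacing of the controls. For fixed $\alpha$ and $T$, the spacing $r$ can be of order $(\log n/n)^{1/T}$ when the $U_j$ have a density bounded below in the region concerned. If $T=1$ and $\psi$ is linear with slope $L$, the bound is arbitrarily close to $\psi(x)+3(L\sigma+\sigma')+Lr$. An analyst who knew $\psi$ and the error ranges could guarantee $\psi(x)+L\sigma+\sigma'$.

The second result gives the exact cost in the setting most favorable to difference-in-differences. Let $T=1$ and $Y_{it}=U_i+\epsilon_{it}$, with independent, centered, nondegenerate normal errors whose variances sum to $\tau^2$. Let the controls have $U_j\sim N(0,M^2)$, and fix the treated unit's before outcome $x$. An analyst who knows all this reports $x+\tau\Phi^{-1}(1-\alpha)$, where $\Phi$ is the standard normal distribution function. As $\alpha\to0$, this is $x+\{1+o(1)\}\tau\sqrt{2\log(1/\alpha)}$.

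\begin{theorem}\label{t4}
In this model, for each $D\ge3$ and all sufficiently large $M$, at $y=x+D\tau$,
\begin{equation}\label{gauss}
(4D)^{-2}e^{-D^2/3}\le\Pi_0(q,z)\le(15D)^2e^{-D^2/3}.
\end{equation}
Consequently, for each $\eta\in(0,1)$, all sufficiently small $\alpha$, and then all sufficiently large $M$:
\begin{itemize}
\item[(a)] our bound satisfies $\Pr\{\bar y\le x+(1+\eta)\tau\sqrt{3\log(1/\alpha)}\}\to1$ as $n\to\infty$;
\item[(b)] every bound $\tilde y$ with coverage $1-\alpha$ under (\ref{ind}) and (\ref{ord}) satisfies, for every $n$,
\[
\Pr\{\tilde y<x+(1-\eta)\tau\sqrt{3\log(1/\alpha)}\}\le\alpha^{\eta}.
\]
\end{itemize}
\end{theorem}

In this limit, giving up parallel trends, additivity and normality costs exactly a factor $\sqrt{3/2}\approx1.22$ in width. The factor is a limit as $\alpha\to0$ and should not be read as the cost at the 95\% level. Because the procedure uses only ranks, Theorems \ref{t3} and \ref{t4} carry over to any strictly increasing transformation of the outcomes in each period.

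\subsection*{Constructing the Upper Control Group from a Pre-Study Period}

The search over boxes requires many controls. For small studies we use the design of \cite{hws}, in which a still earlier period is used to choose the upper control group. The group need not be chosen correctly.

\begin{theorem}\label{t5}
\leavevmode
\begin{itemize}
\item[(a)] Assume (\ref{ind}) and (\ref{ord}). Let $S$ be a set of $k$ controls chosen from data independent of the $Y_{it}$, and let $R(y)$ be the number of its members that are not overtaken. For every $T$ and every $\alpha\le1/2$,
\[
\Pr\Big\{\frac{1+R(Y_{0d})}{k+1}\le\alpha\Big\}\le\alpha .
\]
\item[(b)] If a valid level-$\alpha$ test rejects with probability one at a data set in which exactly $k$ controls are overtaken, then $\alpha\ge k^k/(k+1)^{k+1}$. This exceeds $1/\{e(k+1)\}$.
\end{itemize}
\end{theorem}

The p-value in (a) is the familiar placebo rank p-value, except that a control counts as evidence only if it is overtaken. With this change, order preservation replaces exchangeability, and there is no penalty for the unknown labels.

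With precise earlier data, this version has no asymptotic cost. Let $T=1$ and $Y_{id}=\psi(U_i)+\epsilon_{id}$, with $\psi$ continuous and identically distributed errors that have a continuous, strictly increasing distribution function. Suppose that, with probability tending to one, all pre-study and before outcomes are within $\zeta$ of the scalar $U_i$. Let $S$ contain the controls whose pre-study outcomes exceed the treated unit's by an amount in $(4\zeta,\zeta']$, where $\zeta'\to0$ and $k\to\infty$. Then $2\zeta<U_j-U_0\le\zeta'+2\zeta$ on $S$, so every member is above the treated unit in the before period. The upper bound is therefore order statistic number $k+1-\lfloor\alpha(k+1)\rfloor$ of their after outcomes. It converges in probability to the true $1-\alpha$ quantile of $Y_{0d}$.

\subsection*{Time-Varying Confounders and Serial Dependence}

Time-varying confounders are allowed as long as they respect (\ref{ord}). A sensitivity analysis can allow up to $m<k$ unknown controls to violate it: in Theorem \ref{t5}(a), replace the denominator by $k-m+1$. This is valid because the theorem applies to the remaining members of $S$.

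Errors may be dependent among the years that are averaged into one period. Some restriction on dependence between periods is unavoidable. To see this, let the error vectors be independent across units with an arbitrary common law. Give the controls $U=0$ and the treated unit $U=1$. Let $h$ be constant in $U$ in the before periods and have slope $s>0$ in the after period. This model can reproduce any law of the controls with finite means. The observed untreated outcomes do not depend on $s$, while $Y_{0d}\to\infty$ as $s\to\infty$. Any bound valid for all $s$ must therefore be infinite with probability at least $1-\alpha$.

\section*{Application: The Repeal of Missouri's Permit-to-Purchase Law}

We use the firearm homicide rates per 100,000 persons reported in \cite{hws} for Missouri and its eight neighbors. Three neighbors were above Missouri in the pre-study period, and they form $S$. The other five were below Missouri in all three periods.

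\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & Pre-study, 1994--1998 & Before, 1999--2007 & After, 2008--2016\\ \hline
Missouri & 6.1 & 4.7 & 6.1\\ \hline
Arkansas & 7.3 & 5.1 & 5.5\\
Illinois & 7.1 & 5.1 & 5.2\\
Tennessee & 6.9 & 5.5 & 5.4\\ \hline
\end{tabular}
\end{center}

All three members of $S$ are overtaken for every $y>5.5$. Theorem \ref{t5}(a) gives a p-value of $1/4$ for no effect, and a 75\% lower confidence bound of $6.1-5.5=0.6$ for the effect. By Theorem \ref{t5}(b), no test that is valid under (\ref{ind}) and (\ref{ord}) can give a p-value below $27/256\approx0.105$ from these period averages.

Missouri therefore shows the strongest crossover that this design permits, but the design is too small for conventional significance under our assumptions alone. The narrower interval in \cite{hws} draws on a Poisson model for the noise and on the condition on gaps. More evidence could come from more controls or, if years are independent, from testing disjoint pairs of before and after years and combining the independent p-values. We have not carried out those analyses.

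\section*{Conclusion and Discussion}

When noise is independent across units and periods, order preservation is enough for finite-sample inference about one treated unit. The upper and lower control groups need not be known. The inequalities (\ref{hall}) determine, up to logarithmic factors, how much evidence is available, and the p-value (\ref{pval}) extracts it.

Our assumptions are not nested with those of \cite{hws}. We drop the known ordering, the condition on gaps and the noise model, but we require independence between periods. Stochastic ordering can also fail when units have very different noise levels, as states of different sizes may.

The optimality results concern each end of the bracket under its own one-sided assumption (\ref{ord}). Stronger assumptions can give shorter brackets. Examples are a total ordering of all units, which has further observable implications \cite{hr}, and additive classical errors, which can identify the whole model \cite{sh}. In the setting of Theorem \ref{t4}, the known-model bound is shorter only by the factor $\sqrt{3/2}$. We have not determined the exact limit under a total ordering, or the corresponding sharp bounds for an average effect over many treated units.

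\section*{Appendix}

Throughout, $a_t=(1-A_t)/A_t$. Lowering a coordinate of $A$ preserves both (\ref{hall}) and (\ref{plaus}). Suppose that $q$ restricted to $O$ is a sum of measures whose images $\mu_t$ under $v\mapsto v_{-t}$ satisfy
\begin{equation}\label{split}
\mu_t\le a_tw_t,\qquad t=1,\dots,d.
\end{equation}
Then (\ref{hall}) holds with $\varepsilon=0$, because its left side is at most $\sum_t\mu_t(B_t)$.

\subsection*{Appendix 1: Proof of Theorem \ref{t1}}

\emph{Part (a).} Let $A_t=\Pr(Z_{0t}\le z_t)$. If some $A_t=0$, there is nothing to prove. A control $j$ with label $t$ has $\Pr(Z_{jt}>z_t)\le a_t\Pr(Z_{jt}\le z_t)$. By independence,
\[
\Pr(Z_j\in O,\ Z_{j,-t}\in B_t)\le a_t\Pr(Z_j\in W_t,\ Z_{j,-t}\in B_t).
\]
Averaging over the controls gives (\ref{hall}) with $\varepsilon=0$. Finally, $\Pr(Z_0\le z)=\prod_tA_t$.

\medskip
Part (b) rests on the following lemma. Its first step is a duality argument of the kind used by Strassen \cite{strassen}. Call a product law on $\mathbb R^d$ \emph{$A$-labeled} if it has a coordinate $t$, its label, with $\Pr(v_t\le z_t)\ge A_t$.

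\begin{lemma}\label{l1}
If $A\in(0,1)^d$ satisfies (\ref{hall}), there is a mixture $q'$ of $A$-labeled product laws with $q\le(1+d\varepsilon)q'$. In particular, $q'=q$ when $\varepsilon=0$.
\end{lemma}

\begin{proof}
Let $\lambda=(\lambda_t)$ range over nonnegative functions on $O$ that sum to one. These form a convex, weak$^*$ compact subset of $L^\infty(q|_O)^d$. Let $f=(f_t)$ range over Borel functions $f_t:\mathbb R^T\to[0,1/a_t]$. Define
\[
\Psi(\lambda,f)=\sum_t\Big\{\int_O\lambda_t(v)f_t(v_{-t})\,dq-a_t\int f_t\,dw_t\Big\}.
\]
For fixed $f$, put $B_t^s=\{f_t>s\}$. Then
\begin{align*}
\min_\lambda\Psi&=\int_O\min_tf_t(v_{-t})\,dq-\sum_ta_t\int f_t\,dw_t\\
&=\int_0^\infty\Big[q\{v\in O:v_{-t}\in B^s_t\mbox{ for all }t\}-\sum_ta_tw_t(B_t^s)\Big]ds .
\end{align*}
By (\ref{hall}), the integrand is at most $\varepsilon\sum_ta_t$. It is nonpositive for $s\ge1/\max_ta_t$, because one of the $B_t^s$ is then empty. Hence $\min_\lambda\Psi\le d\varepsilon$.

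The minimax theorem \cite{fan} allows the minimum and supremum to be exchanged when $\Psi$ is affine in each argument and continuous in the argument that ranges over a compact convex set. So some $\lambda$ has $\sup_f\Psi\le d\varepsilon$. For this $\lambda$, let $\mu_t$ be the image of $\lambda_tq|_O$ under $v\mapsto v_{-t}$, and let $\nu_t$ be the positive part of $\mu_t/a_t-w_t$. The sum of the masses of the $\nu_t$ equals $\sup_f\Psi$, so it is at most $d\varepsilon$.

Place $\nu_t$ in $W_t$ by setting coordinate $t$ equal to $z_t$, and add these measures to $q$. The result $q^+$ has mass at most $1+d\varepsilon$. Its witness measures satisfy $w_t^+=w_t+\nu_t\ge\mu_t/a_t$.

Now disintegrate $\lambda_tq|_O+q^+|_{W_t}$ with respect to $v_{-t}$. Almost every conditional law is a point mass in the coordinates other than $t$, and so is a product law. It gives $\{v_t\le z_t\}$ probability
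\[
\frac{dw_t^+}{d(w_t^++\mu_t)}\ge\frac1{1+a_t}=A_t .
\]
The sets $O,W_1,\dots,W_d$ are disjoint. The part of $q^+$ outside them is a mixture of point masses, each with some coordinate $v_t\le z_t$. Thus $q^+$, normalized to have mass one, is the required $q'$.
\end{proof}

\emph{Part (b).} Take $A\in(0,1)^d$ satisfying (\ref{hall}), and take $q'$ from Lemma \ref{l1}. Draw the controls from $q'$ by first drawing $n$ labeled product laws, and condition on these laws. Write $F_{jt}$ for their marginal distribution functions. Give the treated unit independent coordinates with
\[
F_{0t}(v)=1\{v\ge z_t\}\min_{j\text{ with label }t}F_{jt}(v),
\]
where an empty minimum is one. Then (\ref{ind}) and (\ref{ord}) hold, and $\Pr(Z_0=z)\ge\prod_tA_t$. Validity implies that $\prod_tA_t$ times the conditional expectation of $\delta(z;Z_1,\dots,Z_n)$ is at most $\alpha$.

Average over the $n$ laws and use $q^{\otimes n}\le e^{dn\varepsilon}(q')^{\otimes n}$. Then take the supremum over $A$, which is not changed by the restriction $A_t<1$. \qed

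\subsection*{Appendix 2: Proof of Theorem \ref{t2}}

\begin{lemma}\label{l2}
Fix $z$ and $A\in[0,1]^d$. If the controls are independent and each has an $A$-labeled product law, then $A$ is plausible with probability at least $1-1/(n+1)$.
\end{lemma}

\begin{proof}
Give each overtaken control weight one on its label. Fix $t$ and condition on all coordinates other than $t$. Among the controls with $Z_{j,-t}>z_{-t}$, boxes pick out at most $n^{2T}$ nonempty subsets.

In one such subset, suppose that $k$ controls have label $t$ and that $K$ of these have $Z_{jt}\le z_t$. Then $K$ is stochastically at least binomial$(k,A_t)$. By the Chernoff bound, $K\ge kA_t-\sqrt{2\Lambda kA_t}$ except with probability $e^{-\Lambda}$. Solving for $kA_t$ gives
\[
kA_t\le\big(\sqrt{\Lambda/2}+\sqrt{\Lambda/2+K}\big)^2\le c(K).
\]
The subset contains $m\ge K$ witnesses and $k-K$ overtaken controls with label $t$. Therefore
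\[
A_t(m+k-K)\le c(K)+m-K\le c(m),
\]
which is (\ref{plaus}). The total probability of failure is at most $d\,n^{2T}e^{-\Lambda}=1/(n+1)$.
\end{proof}

\emph{Part (a).} Let $F_{0t}$ be the distribution function of $Z_{0t}$, and put $A_t=F_{0t}(Z_{0t})$. Given $Z_0$, the controls satisfy the conditions of Lemma \ref{l2} with $z=Z_0$. So $\hat\Pi\ge\prod_tA_t$ except with probability $1/(n+1)$. The $A_t$ are independent and stochastically at least uniform. For $\alpha\ge1/(n+1)$, it follows that
\[
\Pr\{p(Y_{0d})\le\alpha\}\le\frac1{n+1}+\Pr\Big\{G_d\Big(\prod_tA_t\Big)\le\alpha-\frac1{n+1}\Big\}\le\alpha .
\]
For smaller $\alpha$ the event is empty. Coverage follows because $Y_{0d}>\bar y$ implies $p(Y_{0d})\le\alpha$.

For monotonicity, suppose that $A$ is plausible at $z'\le z$, and keep the same weights at $z$. Compare (\ref{plaus}) at $z$ for a box $B$ with (\ref{plaus}) at $z'$ for the box $B\cap\{v_{-t}>z_{-t}\}$. At $z$ the sum of weights is no larger and the number of witnesses is no smaller. Since $c(m)-A_tm$ is increasing in $m$, $A$ is plausible at $z$. So $\hat\Pi$ is nondecreasing in $z$, and $p$ is nonincreasing in $y$.

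\medskip
\emph{Part (b).} Suppose that $A\in(0,1)^d$ satisfies (\ref{hall}) with $\varepsilon=0$. Lemma \ref{l1}, followed by Lemma \ref{l2} conditionally on the mixture components, shows that $\hat\Pi\ge\prod_tA_t$ with probability tending to one. It remains to show that $\limsup\hat\Pi\le\Pi_0$ almost surely.

Let $\hat q$ be the empirical law of the controls. Almost surely, $\hat q\to q$ uniformly over boxes and $\hat q|_O\to q|_O$ weakly. Work on this event. Take a subsequence along which $\hat\Pi$ tends to a positive limit and the maximizing vectors tend to some $A$.

Consider the measures that put mass $\lambda_{jt}/n$ at each overtaken $Z_j$. They are dominated by $\hat q|_O$, so they are tight. Along a further subsequence they converge weakly to measures that sum to $q|_O$. Let $\mu_t$ be the images of the limits under $v\mapsto v_{-t}$.

Divide (\ref{plaus}) by $n$. Since $\Lambda/n\to0$, the portmanteau theorem gives, for every open box $B$,
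\[
A_t\{w_t(B)+\mu_t(B)\}\le w_t(B).
\]
This extends to half-open boxes by decreasing limits, to their finite disjoint unions by additivity, and to Borel sets by the monotone class theorem. Hence (\ref{split}) holds, and $\prod_tA_t\le\Pi_0$.

\medskip
\emph{Part (c).} We first show that it suffices to check (\ref{rect}) for intervals. Fix $J$. Let $P(v)$ and $N(v)$ be the integrals of the density $f(\cdot,v)$ over $J$ and over $(-\infty,x]$. The terms of (\ref{rect}) that involve $I$ contribute $\int_I(P-a_1N)$ to the left side minus the right side.

For $v<v'$, total positivity gives $N(v)P(v')\ge N(v')P(v)$. Hence $P(v)>a_1N(v)$ implies $P(v')\ge a_1N(v')$. The integral is therefore maximized by an interval $I$ that is empty or ends at $y$. With that $I$ fixed, the same argument replaces $J$ by an interval that is empty or starts at $x$.

Next we use the relative Vapnik--Chervonenkis inequalities \cite[Theorem 5.1]{bbl}. Consider a class of sets that picks out at most $H$ subsets of any $2n$ points, and put $\rho=\{\log H+\log(8/\gamma)\}/n$. With probability at least $1-\gamma$, every set in the class satisfies
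\[
q-\hat q\le2\sqrt{q\rho},\qquad \hat q-q\le2\sqrt{\hat q\rho}.
\]
These imply $q\le2\hat q+4\rho$ and $\hat q\le2q+4\rho$. For rectangles and $\gamma=1/(n+1)$, we have $\rho\le C_1\Lambda/n$. Here and below the constants are absolute. Work on this event.

Let $A\in(0,1]^2$ be plausible. For intervals $I$ and $J$, add the two corresponding constraints (\ref{plaus}) after dividing each by its $A_t$. Using $c(m)\le2m+3\Lambda$, and then passing from $\hat q$ to $q$, we obtain
\[
q(X\in J,Y\in I)\le C_2\Lambda\Big\{\frac{q(X\le x,Y\in I)+1/n}{A_1}+\frac{q(X\in J,Y\ge y)+1/n}{A_2}\Big\}.
\]
So $A_t'=A_t/(A_t+C_2\Lambda)$ satisfies (\ref{rect}) with $\varepsilon=1/n$ for intervals, and hence for all sets. It follows that $\hat\Pi\le C_3\Lambda^2\,\Pi_{1/n}$.

The vector $A=(1/(n+1),1)$ always satisfies (\ref{rect}) with $\varepsilon=1/n$, so $\Pi_{1/n}\ge1/(n+1)$. Also $\Lambda\le4\log(n+1)$, and $G_2(s)=s\{1+\log(1/s)\}$ is increasing. Together these give $p(y)\le C_4\Pi_{1/n}\log^3(n+1)$. Finally, Theorem \ref{t1}(b) with $\varepsilon=1/n$ gives $\Pi_{1/n}\le2e^2\alpha_0$. \qed

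\subsection*{Appendix 3: Proof of Theorem \ref{t3}}

Let $\mathbf 1$ be the vector of ones, put $u=x+b\mathbf 1$, and take any $y>\psi\{u+(r+2\sigma)\mathbf 1\}+\sigma'$. Consider the box of outcomes defined by
\[
Y_{jt}\le u_t+r+\sigma\quad(t\le T),\qquad Y_{jd}\ge\psi(u)-\sigma' .
\]
Every control with $U_j\in u+[0,r]^T$ lies in this box and is overtaken. We claim that no witness for any period lies in the projection of the box onto the other periods.

A control in the projection that omits period $d$ has $U_j\le u+(r+2\sigma)\mathbf 1$. Hence $Y_{jd}<y$, and it is not a witness for period $d$.

Suppose that a witness for period $t\le T$ lies in the projection that omits $t$. Then $U_{jt}\le x_t+\sigma=u_t-(b-\sigma)$, and $U_{js}\le u_s+r+2\sigma$ for the other before periods $s$. Therefore
\[
\psi(U_j)\le\psi(u)+L(r+2\sigma)1\{T>1\}-l(b-\sigma)<\psi(u)-2\sigma' .
\]
This contradicts $Y_{jd}\ge\psi(u)-\sigma'$, and the claim follows.

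Under any choice of weights, some period $t$ receives total weight at least $2\Lambda/\kappa$ from the overtaken controls in the box. Then (\ref{plaus}) with $m_t=0$ forces $A_t\le\kappa$. So $\hat\Pi\le\kappa$ and $p(y)\le\alpha$. To finish, note that $\psi\{u+(r+2\sigma)\mathbf 1\}\le\psi(x)+L(b+r+2\sigma)$. \qed

\subsection*{Appendix 4: Proof of Theorem \ref{t4}}

Translate and rescale so that $x=0$, $\tau=1$ and $y=D$. Let $\varphi$ be the standard normal density. With $\varepsilon=0$, multiplying $q$ by a constant does not affect (\ref{rect}). After multiplication by $\sqrt{2\pi}M$, the density of $(X,Y)$ at $(x',y')$ is at most $\varphi(y'-x')$. It converges to this function uniformly on compact sets as $M\to\infty$.

\medskip
\emph{Upper bound in (\ref{gauss}).} For $v\in[D/3,D]$, put $v'=4D/3-v$, which lies in the same interval. Take
\[
I=[v-1/D,\ v),\qquad J=(D-v',\ D-v'+1/D].
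\]
On $J\times I$ we have $0<y'-x'\le D/3$. The limiting mass of this rectangle is therefore at least $D^{-2}\varphi(D/3)$. Because $\Phi(-s)\le e^{-s^2/2}$ for $s\ge0$, the two witness masses in (\ref{rect}) are at most $D^{-1}e^{1-v^2/2}$ and $D^{-1}e^{1-v'^2/2}$.

Put $s=v^2/2-D^2/18$ and $s'=v'^2/2-D^2/18$. We have $a_t\le1/A_t$ and $2e\sqrt{2\pi}<15$. So for large $M$, (\ref{rect}) implies that, for every $v\in[D/3,D]$,
\begin{equation}\label{alt}
A_1\le15De^{-s}\quad\mbox{or}\quad A_2\le15De^{-s'} .
\end{equation}
As $v$ increases, $s$ runs continuously from $0$ to $4D^2/9$. Since $v+v'=4D/3$, we always have $s+s'\ge D^2/3$.

Let $s_0=\log(15D/A_1)>0$. If $s_0\ge4D^2/9$, then $A_1A_2\le15De^{-4D^2/9}$, which suffices. Otherwise the first alternative in (\ref{alt}) fails whenever $s>s_0$. Letting $s\downarrow s_0$ gives $A_1A_2\le(15D)^2e^{-D^2/3}$.

\medskip
\emph{Lower bound in (\ref{gauss}).} Assign an overtaken point to period 1 if $X+Y\le D$, and to period 2 otherwise. This split satisfies (\ref{split}) provided that
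\[
A_1\le\inf_{v<D}\frac{q(X\le0\mid Y=v)}{q(X\le D-v\mid Y=v)},\qquad
A_2\le\inf_{v<D}\frac{q(Y\ge D\mid X=D-v)}{q(Y>v\mid X=D-v)} .
\]
The conditional laws are normal, with constant variances and increasing means. For $v\le0$, each ratio is therefore at least its numerator at $v=0$, which tends to $1/2$. On $[0,D]$, both ratios converge uniformly to
\[
\frac{\Phi(-v)}{\Phi(D-2v)}\ \ge\ \frac{\exp[-\{v^2-(2v-D)_+^2\}/2]}{\sqrt{2\pi}\,(D+1)}\ \ge\ \frac{e^{-D^2/6}}{\sqrt{2\pi}\,(D+1)} .
\]
Here we used $\Phi(-v)\ge\varphi(v)/(v+1)$, and the fact that $v^2-(2v-D)_+^2$ has its maximum $D^2/3$ at $v=2D/3$. Since $\sqrt{2\pi}(D+1)<4D$, we may take $A_1=A_2=e^{-D^2/6}/(4D)$ for large $M$.

\medskip
\emph{Consequences.} For (a), take $D=(1+\eta)\sqrt{3\log(1/\alpha)}$. For small $\alpha$, (\ref{gauss}) gives $G_2(\Pi_0)<\alpha$. Theorem \ref{t2}(b) and the monotonicity of $p$ give the claim. For (b), take $D=(1-\eta)\sqrt{3\log(1/\alpha)}$. By Theorem \ref{t1}(b) with $\varepsilon=0$, the probability is at most $16D^2\alpha^{2\eta-\eta^2}$, which is below $\alpha^\eta$ for small $\alpha$. \qed

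\subsection*{Appendix 5: Proof of Theorem \ref{t5}}

\emph{Part (a).} Condition on $S$. Suppose that $k_t$ of its members have label $t$, and let $R_t$ count those among them with $Z_{jt}\le Z_{0t}$. Then $R(Y_{0d})\ge\sum_tR_t$. The $R_t$ are independent because they involve different periods.

Generate the outcomes in period $t$ by applying quantile functions to independent uniform variables $\xi_j$. For a control with label $t$, $\xi_j\le\xi_0$ implies $Z_{jt}\le Z_{0t}$. So $R_t$ is stochastically at least uniform on $\{0,\dots,k_t\}$.

A sum of independent uniform variables on these sets has a symmetric, log-concave, and hence unimodal, distribution on $\{0,\dots,k\}$. Let $g=\lfloor\alpha(k+1)\rfloor\le(k+1)/2$. The $g$ lowest and $g$ highest values carry the $2g$ smallest probabilities, whose total is at most $2g/(k+1)$. By symmetry,
\[
\Pr\{R(Y_{0d})\le g-1\}\le\frac{g}{k+1}\le\alpha .
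\]

\emph{Part (b).} Let the data be $z,v_1,\dots,v_n$, and put $\theta=1/(k+1)$. Make every outcome constant at its observed value, with two exceptions in period 1. For each overtaken control, let $Z_{j1}=z_1$ with probability $\theta$ and $Z_{j1}=v_{j1}$ otherwise. Independently, let $Z_{01}=z_1$ with probability $\theta$ and $Z_{01}=\max(z_1,v_{11},\dots,v_{n1})$ otherwise.

Each overtaken control has $Z_{j1}\preceq Z_{01}$. Every other control has a period with $v_{jt}\le z_t\le Z_{0t}$. So (\ref{ind}) and (\ref{ord}) hold. The observed data occur with probability at least $\theta(1-\theta)^k=k^k/(k+1)^{k+1}$, which validity requires to be at most $\alpha$. \qed

\end{document}
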